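# A short proof of the Rohde–Tsybakov bound for Schatten-$p$ estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $N$ noisy linear measurements of an $m\times T$ matrix of rank $r$ are available, and let $M=\max(m,T)$. Rohde and Tsybakov (2011) proved that least squares with a Schatten-$p$ penalty, $p=1/\log(N/M)$, has prediction error of order $(rM/N)\log(N/M)$ with no isometry assumption on the design. Their argument rests on entropy numbers of Schatten class embeddings, chaining and peeling. We prove the same theorem, with the same tuning parameter and explicit constants, from the inequalities of Markov and Jensen and the additivity of variance. We also recover their bounds on Schatten-$p$ balls and give a short proof of their theorem under the restricted isometry condition.

## 1. Introduction

In the trace regression model one observes

$$Y_i=\operatorname{tr}(X_i'A^*)+\xi_i,\qquad i=1,\dots,N,\tag{1.1}$$

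where the masks $X_i\in\mathbb R^{m\times T}$ are known, $A^*\in\mathbb R^{m\times T}$ is unknown and the $\xi_i$ are noise variables. Matrix completion is the case in which each mask selects a single entry. If $N<mT$, such masks all vanish on some matrix of rank one, so no restricted isometry condition can hold.

Rohde and Tsybakov (2011), hereafter RT, showed that no such condition is needed for prediction. Their main result, Theorem 3 both there and here, states that a suitably tuned Schatten-$p$ estimator attains the rate $r\max(m,T)/N$ up to a logarithm. It requires only that the sampling operator be bounded and that the singular values of $A^*$ grow at most polynomially.

The difficulty lies in a uniform bound on the noise (RT, Lemma 5), whose dependence on $p$ must be tracked as $p\to0$. RT first estimate the entropy numbers of the embedding $S_p\hookrightarrow S_2$, using a result of Pajor (1998) and the interpolation method of Guédon and Litvak (2000). They then apply a chaining inequality from van de Geer (2000) and a peeling argument. Hinrichs, Prochno and Vybíral (2017) later determined these entropy numbers up to factors depending on $p$, through Gelfand numbers and Carl's inequality, and also constructed explicit nets. Their work concerns the entropy step only. We know of no earlier proof of Theorem 3 that avoids this route.

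The contributions of this paper are as follows.

(a) We bound the noise directly by a sum of logarithms of singular values (Lemma 1). The proof uses no covering numbers, chaining, peeling or random matrix estimates, and treats all $0<p\le1$ at once.

(b) We deduce Theorems 3 and 4 of RT in full. The only fact needed from matrix analysis is the singular value decomposition. Even the $p$-triangle inequality for Schatten quasi-norms is not used.

(c) We give a short proof of their other general result, Theorem 2, which assumes restricted isometry. It is not needed for (a) or (b).

The proof of Lemma 1 combines two known devices. The first is unbiased random rounding, which goes back to Maurey [see Pisier (1981)]. Barron, Huang, Li and Luo (2008) and Chatterjee and Barron (2014) used it with summable weights to analyze $\ell_1$ penalties, and theirs is the argument closest to ours. The second is the PAC-Bayesian method of averaging an exponential over a prior; see Audibert and Catoni (2011). Catoni and Giulini (2017) apply it by perturbing both factors of a rank-one matrix, as we do.

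Priors on low-rank factorizations were used by Suzuki (2014) and Mai and Alquier (2015) to obtain prediction bounds for Bayesian estimators. Sums of logarithms appear in the bounds for exponential weights of Dalalyan and Tsybakov (2008) and Dalalyan (2020). Those results concern other estimators. Here the prior serves only as a tool in the proof.

Section 2 fixes notation. Section 3 gives two deterministic bounds in terms of a noise level $\tau$, and Section 4 derives the main theorem. The lemma that supplies $\tau$ is stated in Section 5. Sections 6 and 7 contain the two deferred proofs.

## 2. Preliminaries

### 2.1. Notation

Put $M=\max(m,T)$ and let $|\cdot|_2$ be the Euclidean norm. The singular values of $A$, continued by zeros, are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, and $\|A\|_{S_p}^p=\sum_j\sigma_j(A)^p$. By a *rank-one sum* we mean a finite representation

$$B=\sum_{j=1}^k s_ju_jv_j',\qquad s_j\ge0,\quad u_j\in\mathbb R^m,\quad v_j\in\mathbb R^T,\quad |u_j|_2=|v_j|_2=1.\tag{2.1}$$

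The singular value decomposition is one example, but we require no orthogonality and allow any $k$.

### 2.2. Conditions on the sampling operator

The masks are nonrandom and not all zero. Define the sampling operator, the prediction distance and the stochastic term by

$$\mathcal L(B)=\frac{(\operatorname{tr}(X_i'B))_{i\le N}}{\sqrt N},\qquad \hat d_{2,N}(A,B)=|\mathcal L(A-B)|_2,\qquad G(B)=\frac1N\sum_{i=1}^N\xi_i\operatorname{tr}(X_i'B).$$

The *uniform boundedness* condition of RT is

$$|\mathcal L(B)|_2^2\le c_0\|B\|_{S_2}^2\qquad\text{for all }B.\tag{2.2}$$

With $\phi=\sqrt{c_0}$, it implies

$$|\mathcal L(uv')|_2\le\phi\,|u|_2|v|_2\qquad\text{for all }u\in\mathbb R^m,\ v\in\mathbb R^T.\tag{2.3}$$

The least $\phi$ for which (2.3) holds is denoted by $\phi_{\max}(1)$. The *restricted isometry* condition RI$(k,\nu)$ asks that, for some $\delta_k\in(0,1)$,

$$(1-\delta_k)\|B\|_{S_2}\le\nu|\mathcal L(B)|_2\le(1+\delta_k)\|B\|_{S_2}\qquad\text{whenever }\operatorname{rank}(B)\le k.\tag{2.4}$$

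### 2.3. The estimators

For $0<p\le1$ and $\lambda>0$, a Schatten-$p$ estimator $\hat A$ is any global minimizer of

$$\frac1N\sum_{i=1}^N\bigl(Y_i-\operatorname{tr}(X_i'A)\bigr)^2+\lambda\|A\|_{S_p}^p.\tag{2.5}$$

One exists because the criterion is continuous and coercive.

## 3. Two deterministic bounds for Schatten estimators

Comparing the values of (2.5) at $\hat A$ and at an arbitrary $A$ gives the usual basic inequality

$$\hat d_{2,N}(\hat A,A^*)^2\le\hat d_{2,N}(A,A^*)^2+2G(\hat A-A)+\lambda\bigl(\|A\|_{S_p}^p-\|\hat A\|_{S_p}^p\bigr).\tag{3.1}$$

Lemma 1 will provide a number $\tau$ such that, with high probability,

$$|G(B)|\le\frac\delta2|\mathcal L(B)|_2^2+\tau\delta^{p-1}\sum_js_j^p\qquad\text{for all }\delta>0\text{ and all sums (2.1)}.\tag{3.2}$$

This is the noise bound of RT, extended from singular value decompositions to all rank-one sums.

**Theorem 1.** *If (3.2) holds and $\lambda\ge4\tau$, then for every $A\in\mathbb R^{m\times T}$,*

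$$\hat d_{2,N}(\hat A,A^*)\le3\,\hat d_{2,N}(A,A^*)+2\bigl(\lambda\|A\|_{S_p}^p\bigr)^{1/2}.$$

*In particular, the choices $A=A^*$ and $A=0$ give*

$$\hat d_{2,N}(\hat A,A^*)^2\le\min\bigl\{4\lambda\|A^*\|_{S_p}^p,\ 9|\mathcal L(A^*)|_2^2\bigr\}.\tag{3.3}$$

*Proof.* Let $x=\hat d_{2,N}(\hat A,A^*)$ and $y=\hat d_{2,N}(A,A^*)$. Joining the singular value decompositions of $\hat A$ and $-A$ represents $\hat A-A$ as a rank-one sum. Hence (3.2) with $\delta=1/2$ yields

$$2G(\hat A-A)\le\tfrac12(x+y)^2+\lambda\bigl(\|\hat A\|_{S_p}^p+\|A\|_{S_p}^p\bigr).$$

By (3.1), $x^2\le y^2+\frac12(x+y)^2+2\lambda\|A\|_{S_p}^p$. This rearranges to $(x-y)^2\le4y^2+4\lambda\|A\|_{S_p}^p$, and we take square roots. ∎

Under restricted isometry the size of $A^*$ drops out of the bound.

**Theorem 2** (RT, Theorem 2). *Let $\operatorname{rank}(A^*)\le r$, $0<p\le1$, $\tau>0$ and $\lambda=4\tau$. Put $b=3/(1-2^{-p})$, and assume RI$(k,\nu)$ with $k\ge12b^2r$ and $\delta_k\le1/2$. For $p=1$ one may assume instead that $k=21r$ and $\delta_k\le1/20$. On the event that $H=\hat A-A^*$ satisfies*

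$$G(H)\le\tfrac14|\mathcal L(H)|_2^2+2^{1-p}\tau\|H\|_{S_p}^p,\tag{3.4}$$

*we have, for all $q\in[p,2]$,*

$$\hat d_{2,N}(\hat A,A^*)^2\le C_1r\tau^{2/(2-p)}\nu^{2p/(2-p)},\qquad\|\hat A-A^*\|_{S_q}^q\le C_2r\tau^{q/(2-p)}\nu^{2q/(2-p)},$$

*with constants $C_1=C_1(p)$ and $C_2=C_2(p,q)$.*

The proof is in Section 6. Inequality (3.4) follows from the noise hypothesis of RT's Theorem 2, and also from (3.2), on taking $\delta=1/2$.

## 4. Upper bounds for a bounded sampling operator

In this section $\xi_1,\dots,\xi_N$ are i.i.d. $\mathcal N(0,\sigma^2)$. Under (2.2), set

$$C=\max\{1,\ 12\sigma,\ 12\sigma\sqrt{c_0}\}.$$

As in Lemma 5 of RT, this constant depends on $\sigma$ and $c_0$ but not on $r$, $M$ or $N$. For $0<p<1$ and $\vartheta\ge C^2$, we use their tuning parameter

$$\lambda=4c_\kappa\Bigl(\frac{\vartheta M}{pN}\Bigr)^{1-p/2},\qquad c_\kappa=(2\kappa-1)(2\kappa)\kappa^{-1/(2\kappa-1)},\qquad\kappa=\frac{2-p}{2-2p}.\tag{4.1}$$

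Since $\kappa>1$, we have $1/\kappa\le\kappa^{-1/(2\kappa-1)}\le1$. Thus $c_\kappa\ge2$ always, and $c_\kappa\le6$ if $p\le1/2$.

**Theorem 3** (RT, Theorem 3). *Assume (2.2) and $N>eM$. Let $\operatorname{rank}(A^*)\le r$ and $\sigma_1(A^*)\le(N/M)^{C^*}$, where $0<C^*<\infty$. Take $p=1/\log(N/M)$, any $\vartheta\ge C^2$, and $\lambda$ from (4.1). Then, with probability at least $1-\exp(-2\vartheta M/C^2)$,*

$$\hat d_{2,N}(\hat A,A^*)^2\le C_3\,\vartheta\,\frac{rM}{N}\log\frac NM,\tag{4.2}$$

*where $C_3=\max\{96e^{C^*+1/2},\ 9c_0e^{4C^*+2}\}$.*

*Proof.* Apply Lemma 1 with $\phi=\sqrt{c_0}$ and $K=2\vartheta M/C^2\ge m+T$. With the stated probability, (3.2) holds with

$$\tau=p^{-p/2}\cdot8\phi^p\Bigl(\frac{2\sigma^2}{C^2}\Bigr)^{1-p/2}\cdot\Bigl(\frac{\vartheta M}{pN}\Bigr)^{1-p/2}.$$

The first factor is at most $e^{1/(2e)}<2\le c_\kappa$. The second is at most $8\max(1,\phi)\sqrt2\,\sigma/C\le1$. Therefore $\lambda\ge4\tau$, and (3.3) applies.

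Suppose that $N\ge e^2M$, that is, $p\le1/2$. Since $(N/M)^p=e$ and $\vartheta/p\ge1$,

$$\lambda\le24\sqrt e\,\vartheta\,\frac MN\log\frac NM,\qquad\|A^*\|_{S_p}^p\le re^{C^*}.$$

The first bound in (3.3) gives (4.2).

If $eM<N<e^2M$, the second bound in (3.3) is at most $9c_0re^{4C^*}$, while $\vartheta(M/N)\log(N/M)\ge e^{-2}$. Again (4.2) follows. ∎

**Theorem 4** (RT, Theorem 4). *For any $A^*\in\mathbb R^{m\times T}$, the bound $\hat d_{2,N}(\hat A,A^*)^2\le4\lambda\|A^*\|_{S_p}^p$ holds*

(i) *with probability at least $1-e^{-(m+T)}$, if $p=1$ and $\lambda=32\sigma\phi_{\max}(1)\sqrt{(m+T)/N}$;*

(ii) *with probability at least $1-\exp(-2\vartheta M/C^2)$, if $0<p<1$, (2.2) holds and $\lambda$ is given by (4.1).*

*Proof.* In case (i), Lemma 1 with $K=m+T$ and $\phi=\phi_{\max}(1)$ gives $\lambda=4\tau$. In case (ii), the first paragraph of the preceding proof, which is valid for every $p\in(0,1)$, gives $\lambda\ge4\tau$. Now use (3.3). ∎

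**Remark 1.** The range $eM<N<e^2M$ needs separate treatment only because $c_\kappa\to\infty$ as $p\to1$. If $c_\kappa$ is replaced by $2$ in (4.1), the first case of the proof covers all $N>eM$. Condition (2.2) is then needed only for matrices of rank one.

**Remark 2.** Random masks that satisfy (2.2) and are independent of the noise are covered by conditioning. This includes matrix completion, where (2.2) holds with $c_0=1$ however the entries are sampled.

## 5. A bound for the stochastic term

**Lemma 1.** *Let $\xi_1,\dots,\xi_N$ be i.i.d. $\mathcal N(0,\sigma^2)$ with $\sigma>0$, and assume (2.3). Fix $K\ge m+T$ and put $\rho=\sigma\sqrt{K/N}$. With probability at least $1-e^{-K}$, simultaneously for all $\delta>0$ and all rank-one sums (2.1),*

$$|G(B)|\le\frac\delta2|\mathcal L(B)|_2^2+\frac{8\rho^2}{\delta}\sum_j\log\Bigl(1+\frac{\delta\phi s_j}{\rho}\Bigr).\tag{5.1}$$

*On the same event, (3.2) holds for every $0<p\le1$ with*

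$$\tau=\frac8p\,\phi^p\Bigl(\frac{\sigma^2K}{N}\Bigr)^{1-p/2}.$$

The second assertion follows from the first, because $p\log(1+x)\le\log(1+x^p)\le x^p$ for $x\ge0$. This scalar inequality is the source of the factor $1/p$, and hence of the logarithm in Theorem 3. Inequality (5.1) is proved in Section 7.

## 6. Proof of Theorem 2

In this section only, we use two classical facts on singular values [see Horn and Johnson (1991), Chapter 3, and Mirsky (1960)]:

- Weyl's inequality: $\sigma_{j+r}(A+B)\le\sigma_j(A)+\sigma_{r+1}(B)$.
- Mirsky's inequality: $\sum_j|\sigma_j(A)-\sigma_j(B)|^q\le\|A-B\|_{S_q}^q$ for $q\ge1$.

We may assume $H\ne0$. Let $H=\sum_js_ju_jv_j'$ be its singular value decomposition, and put $h=\|H\|_{S_2}$ and $Q=r^{1-p/2}h^p$. Weyl's inequality gives $s_{j+r}\le\sigma_j(\hat A)$. Consequently

$$\|A^*\|_{S_p}^p-\|\hat A\|_{S_p}^p\le\sum_{j\le r}|\sigma_j(A^*)-\sigma_j(\hat A)|^p-\sum_{j>2r}s_j^p\le3Q-\|H\|_{S_p}^p.\tag{6.1}$$

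For the last step, the sum over $j\le r$ is at most $Q$ by the inequalities of Hölder and Mirsky ($q=2$), and $\sum_{j\le2r}s_j^p\le2Q$ by Hölder's inequality.

Inserting (3.4) and (6.1) into (3.1) with $A=A^*$, we obtain

$$\tfrac12|\mathcal L(H)|_2^2+4(1-2^{-p})\tau\|H\|_{S_p}^p\le12\tau Q.$$

It follows that

$$|\mathcal L(H)|_2^2\le24\tau Q,\qquad\|H\|_{S_p}^p\le bQ.\tag{6.2}$$

Hölder's inequality then gives

$$\|H\|_{S_1}\le\bigl(\|H\|_{S_p}^p\,h^{2-2p}\bigr)^{1/(2-p)}\le b\sqrt r\,h.$$

We pass from low-rank matrices to $H$ by Maurey's sampling argument, as in the transfer principle of Oliveira (2013). Let $S$ be the average of $k$ independent copies of the random matrix that equals $\|H\|_{S_1}u_jv_j'$ with probability $s_j/\|H\|_{S_1}$. Write $\mathbf E$ for expectation over this sampling. Then $\operatorname{rank}(S)\le k$ and $\mathbf ES=H$. By Jensen's inequality, (2.4) and the additivity of variance,

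$$(1-\delta_k)^2h^2\le\nu^2\,\mathbf E|\mathcal L(S)|_2^2\le\nu^2|\mathcal L(H)|_2^2+(1+\delta_k)^2\frac{b^2r}{k}h^2.\tag{6.3}$$

For $k\ge12b^2r$ and $\delta_k\le1/2$, this implies

$$h^2\le16\nu^2|\mathcal L(H)|_2^2.\tag{6.4}$$

Put $t=(384\,\nu^2\tau)^{1/(2-p)}$. Combining (6.2) and (6.4) gives $h\le\sqrt r\,t$, and so $Q\le rt^p$. Since $s^q\le t^{q-p}s^p+t^{q-2}s^2$ for $s\ge0$ and $q\in[p,2]$, we conclude from (6.2) that

$$|\mathcal L(H)|_2^2\le24\tau rt^p,\qquad\|H\|_{S_q}^q\le(b+1)rt^q.$$

These are the asserted bounds.

It remains to treat the alternative hypothesis for $p=1$. Mirsky's inequality with $q=1$, applied to $A^*$ and $-H$, gives

$$\|\hat A\|_{S_1}\ge\sum_j|\sigma_j(A^*)-s_j|\ge\|A^*\|_{S_1}+\|H\|_{S_1}-2Q.$$

Thus (6.1) holds with $2Q$ in place of $3Q$, and $b$ may be replaced by $4$. With $k=21r$ and $\delta_k\le1/20$, inequality (6.3) again implies (6.4). The rest is unchanged. ∎

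## 7. Proof of Lemma 1

Write $\|B\|=|\mathcal L(B)|_2/\phi$. This is a Euclidean seminorm, and $\|uv'\|\le|u|_2|v|_2$ by (2.3). Set

$$f(B)=\frac{G(B)}{\rho\phi}-\frac12\|B\|^2.$$

For fixed $B$, the variable $KG(B)/(\rho\phi)$ is centered Gaussian with variance $K\|B\|^2$, so that

$$\mathbb E\,e^{Kf(B)}=1.\tag{7.1}$$

We show that, with probability at least $1-e^{-K}$, every rank-one sum satisfies

$$f(B)\le8\sum_j\log(1+s_j).\tag{7.2}$$

Applying (7.2) to $\pm(\delta\phi/\rho)B$ and multiplying by $\rho^2/\delta$ then gives (5.1).

Below, $\mathbf P$ and $\mathbf E$ refer to auxiliary random variables, with the noise held fixed. If $W_1,\dots,W_k$ are independent bounded random matrices and $B=\sum_j\mathbf EW_j$, then linearity of $G$ and additivity of variance give

$$f(B)=\mathbf Ef\Bigl(\sum_jW_j\Bigr)+\frac12\sum_j\mathbf E\|W_j-\mathbf EW_j\|^2.\tag{7.3}$$

*Step 1: the event.* Let $U_1,V_1,U_2,V_2,\dots$ be independent, with $U_j$ and $V_j$ uniform on the balls of radius $2$ about the origin in $\mathbb R^m$ and $\mathbb R^T$, respectively. Summing over positive integers, define a function of the noise by

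$$Z=\sum_{k\ge1}\ \sum_{n_1,\dots,n_k\ge1}\Bigl(\prod_{j=1}^k(1+n_j)^{-3K}\Bigr)\,\mathbf E\exp\Bigl\{Kf\Bigl(\sum_{j=1}^kn_jU_jV_j'\Bigr)\Bigr\}.$$

Since $K\ge2$ and $2^{3/2}>e$,

$$w:=\sum_{n\ge2}n^{-3K}\le e^{-K}\sum_{n\ge2}n^{-3}\le\tfrac12e^{-K}.$$

By (7.1) and Tonelli's theorem, $\mathbb EZ=\sum_{k\ge1}w^k\le e^{-K}$. Markov's inequality shows that $Z\le1$ with probability at least $1-e^{-K}$. Fix any value of the noise for which $Z\le1$.

*Step 2: integer coefficients.* Let $B=\sum_{j=1}^kn_ju_jv_j'$, with integers $n_j\ge1$ and unit vectors $u_j,v_j$. Consider the auxiliary event

$$\Gamma=\bigl\{|U_j-u_j|_2\le1/n_j\ \text{ and }\ |V_j-v_j|_2\le1/n_j\ \text{ for all }j\le k\bigr\}.$$

These small balls lie inside the balls of radius $2$, so

$$\mathbf P(\Gamma)=\prod_j(2n_j)^{-(m+T)}\ge\prod_j(1+n_j)^{-2K}.$$

Given $\Gamma$, we have $U_j=u_j+\alpha_j/n_j$ and $V_j=v_j+\beta_j/n_j$, where all the $\alpha_j,\beta_j$ are independent and uniform on the unit balls. Hence

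$$W_j:=n_jU_jV_j'=n_ju_jv_j'+\alpha_jv_j'+u_j\beta_j'+\alpha_j\beta_j'/n_j.$$

The last three terms are centered and have seminorm at most $1$. Their pairwise inner products have mean zero, since each is odd in $\alpha_j$ or in $\beta_j$. Applying (7.3) conditionally on $\Gamma$, we get

$$\mathbf E\Bigl[f\Bigl(\sum_jW_j\Bigr)\Bigm|\Gamma\Bigr]\ge f(B)-\frac{3k}2.$$

Keep only the term $(n_1,\dots,n_k)$ of $Z$, restrict its expectation to $\Gamma$, and use Jensen's inequality:

$$1\ge Z\ge\Bigl(\prod_j(1+n_j)^{-5K}\Bigr)\exp\Bigl\{K\Bigl(f(B)-\frac{3k}2\Bigr)\Bigr\}.$$

Because $\frac32\le\frac52\log2$, it follows that

$$f(B)\le5\sum_j\log(1+n_j)+\frac{3k}2\le\frac{15}2\sum_j\log(1+n_j).\tag{7.4}$$

The final bound remains valid if some or all of the $n_j$ vanish, since such terms can be deleted and $f(0)=0$.

*Step 3: real coefficients.* Let $B=\sum_js_ju_jv_j'$ be any rank-one sum, and let $\eta_j$ be the fractional part of $s_j$. Independently for each $j$, put $n_j=\lfloor s_j\rfloor+1$ with probability $\eta_j$, and $n_j=\lfloor s_j\rfloor$ otherwise. Then

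$$\mathbf En_j=s_j,\qquad\mathbf E(n_j-s_j)^2=\eta_j(1-\eta_j)\le\log(1+\eta_j)\le\log(1+s_j).$$

Apply (7.3) with $W_j=n_ju_jv_j'$, then (7.4), then the concavity of the logarithm:

$$f(B)\le\frac{15}2\sum_j\mathbf E\log(1+n_j)+\frac12\sum_j\log(1+s_j)\le8\sum_j\log(1+s_j).$$

This is (7.2). ∎

**Remark 3.** The distribution of the noise enters only through $\mathbb Ee^{Kf(B)}\le1$. Lemma 1 and Theorems 3 and 4 therefore hold, with the same constants, for any noise vector $\xi$ such that $\mathbb Ee^{z'\xi}\le e^{\sigma^2|z|_2^2/2}$ for all $z\in\mathbb R^N$.
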